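\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\RR{\mathbb R}
\def\CC{\mathbb C}
\def\Aut{\mathrm{Aut}_0}
\def\re{\operatorname{Re}}
\def\tr{\operatorname{tr}}
\def\Lie{\operatorname{Lie}}
\def\fh{\mathfrak h}
\def\fu{\mathfrak u}
\def\fz{\mathfrak z}
\def\ft{\mathfrak t}
\def\fm{\mathfrak m}
\def\cA{\mathcal A}
\def\cD{\mathcal D}
\def\cH{\mathcal H}
\def\cL{\mathcal L}
\def\cO{\mathcal O}
\def\cT{\mathcal T}
\def\cX{\mathcal X}
\def\qed{\hfill$\Box$\medskip}
\newtheorem{theorem}{THEOREM}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large\bf On the Stability Groups of\\ \medskip
Levi Non-Degenerate Hypersurfaces\\ \medskip and Their Dimensions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quotation}\small\sl
For every signature of the Levi form we characterize the groups that occur as stability groups of non-spherical Levi non-degenerate real-analytic hypersurfaces in $\CC^{n+1}$, $n\ge2$, whether linearizable or not. We then find the form of the hypersurfaces whose stability group has dimension at least $n^2/2+1$. This gives about $\sqrt{2n}$ gaps in the possible dimensions, with exact endpoints. In the strongly pseudoconvex case all dimensions are listed.
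\end{quotation}

\section{Introduction}

Consider a germ $M$ at the origin of a real-analytic hypersurface in $\CC^{n+1}$, $n\ge2$, whose Levi form has signature $(n-m,m)$, $n\ge 2m$. By \cite{CM} there are {\it normal coordinates} $z=(z_1,\dots,z_n)$, $w=u+iv$, in which $M$ has an equation
\begin{equation}\label{nf}
v=\langle z,z\rangle+F(z,\bar z,u),\qquad F=\sum_{k,l\ge2}F_{k\bar l}(z,\bar z,u).
\end{equation}
Here $\langle\cdot,\cdot\rangle$ is a Hermitian form of that signature, $F_{k\bar l}$ has bidegree $(k,l)$ in $(z,\bar z)$, and $\tr F_{2\bar2}=\tr^2F_{2\bar3}=\tr^3F_{3\bar3}=0$, where $\tr$ is the Laplacian of the Hermitian form. Throughout the paper $M$ is written in this way and is {\it non-spherical}, that is, $F\not\equiv0$.

The {\it stability group} $\Aut(M)$ consists of the germs of CR-automorphisms of $M$ fixing $0$. Let $U'$ be the group of matrices $U$ with $\langle Uz,Uz\rangle=\sigma_U\langle z,z\rangle$, $\sigma_U=\pm1$. An element $\varphi\in\Aut(M)$ acts on the complex tangent space at $0$ by a matrix $\lambda_\varphi U_\varphi$, where $\lambda_\varphi>0$ and $U_\varphi\in U'$. The map $\varphi\mapsto U_\varphi$ identifies $\Aut(M)$ with a closed subgroup $G_0(M)\subset U'$, and for $m=0$ one has $\lambda_\varphi\equiv1$ (see \cite{B}, \cite{L} and the introduction to \cite{EI}). We put $d_0(M):=\dim G_0(M)$.

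Ezhov and Isaev \cite{EI} proved that the largest value of $d_0(M)$ below $n^2$ is $n^2-2n+2$ for $m=0$ and $n^2-2n+3$ for $m\ge1$, and they found the corresponding hypersurfaces (a correction for $m=0$ is recorded in \cite{I}). For $m=0$ Isaev \cite{I} treated the next two values, $n^2-2n+1$ and $n^2-2n$. The second largest dimension of the full symmetry algebra was determined by Kruglikov \cite{K}.

The method of \cite{EI} and \cite{I} is to list the subgroups of a given dimension and to pass to normal coordinates in which $\Aut(M)$ acts linearly. When such coordinates exist, the group is called {\it linearizable}. This is always so for $m=0$ \cite{KL} and $m=1$ \cite{Ezh1}, \cite{Ezh2}, but not in general \cite{Ezh3}. Our first result describes the groups $G_0(M)$ of all dimensions and in all signatures. It shows in particular that non-linearizable actions produce no additional groups.

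\begin{theorem}\label{groups}\sl For a subgroup $G\subset U'$ the following are equivalent:
\smallskip

\noindent (i) $G=G_0(M)$ for some $M$;
\smallskip

\noindent (ii) there are real homogeneous polynomials $f_1,\dots,f_N$ in $z,\bar z$ and integers $j_1,\dots,j_N$ such that $G$ is the set of all $U\in U'$ for which the system
\begin{equation}\label{system}
f_i(\lambda Uz)\equiv(\sigma_U\lambda^2)^{j_i}f_i(z),\qquad i=1,\dots,N,
\end{equation}
holds with some $\lambda>0$;
\smallskip

\noindent (iii) $G=G_0(M)$ for some $M$ such that $F$ is a polynomial and $\Aut(M)$ acts linearly.
\smallskip

\noindent Moreover, for any given $M$ the system can be chosen so that its solutions $(\lambda,U)$ are exactly the pairs $(\lambda_\varphi,U_\varphi)$, $\varphi\in\Aut(M)$.
\end{theorem}

For $m\le1$ the implication (i)$\Rightarrow$(ii) can be read off from the linearization theorems, so the main case is $m\ge2$.

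Theorem \ref{groups} allows us to extend the classification of \cite{EI} to the upper half of the range $0\le d_0(M)\le n^2$. Give $z,\bar z$ weight 1 and $u,v,w$ weight 2. Let $k(M)$ be the least $k$ for which there are normal coordinates and complex linear forms $\zeta_1(z),\dots,\zeta_k(z)$ such that every weighted homogeneous part of $F$ is a polynomial in
$$
\zeta_1,\dots,\zeta_k,\quad\bar\zeta_1,\dots,\bar\zeta_k,\quad\langle z,z\rangle,\quad u.
$$
Set $\varepsilon_k:=1$ if $1\le k\le m$, and $\varepsilon_k:=0$ otherwise.

\begin{theorem}\label{half}\sl Write $k=k(M)$. Then
\smallskip

\noindent (i) $d_0(M)\ge n^2/2+1$ implies $k\le n/2$, whereas for $n=2m$ there is a hypersurface with $d_0(M)=n^2/2$ and $k=n$;
\smallskip

\noindent (ii) if $k\le n/2$, then
\begin{equation}\label{band}
(n-k)^2\le d_0(M)\le(n-k)^2+k^2+\varepsilon_k,
\end{equation}
and both bounds are attained for all $n$, $m$ and $0\le k\le n/2$;
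\smallskip

\noindent (iii) if $k\le n/2$ and $d_0(M)=(n-k)^2+k^2+1$, then in some normal coordinates $\Aut(M)$ acts linearly and
\begin{equation}\label{extremal}
F=\sum C_{rpq}\,u^r\langle Az,z\rangle^p\langle z,z\rangle^q,
\end{equation}
where $A$ is a self-adjoint operator of rank $k$ with $A^2=0$, and the sum runs over indices with $p\ge1$ and a fixed value of $(r+q-1)/p$; conversely, every non-zero normal form of this kind has $k(M)=k$ and $d_0(M)=(n-k)^2+k^2+1$;
\smallskip

\noindent (iv) if $k\le n/2$, $d_0(M)=(n-k)^2+k^2$ and $\lambda_\varphi\equiv1$, then in some normal coordinates $\Aut(M)$ acts linearly and $F$ has the form (\ref{extremal}), without the restriction on the indices, where $A$ is self-adjoint of rank $k$ and $A^2=A$ or $A^2=0$.
\end{theorem}

The hypersurfaces found in \cite{EI} are those in (iii) and (iv) with $k\le1$. Denote by $D(n,m)$ the set of all values of $d_0(M)$.

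\begin{corollary}\label{gaps}\sl (i) For $1\le k\le n/2$ no $d\in D(n,m)$ satisfies
$$
(n-k)^2+k^2+\varepsilon_k<d<(n-k+1)^2,
$$
while both endpoints belong to $D(n,m)$.
\smallskip

\noindent (ii) Uniformly in $m$, the least positive integer missing from $D(n,m)$ is $n^2-(2n)^{3/2}+O(n^{5/4})$, and the number of integers in $[0,n^2]$ missing from $D(n,m)$ is $\frac23(2n)^{3/2}+O(n^{5/4})$.
\end{corollary}

For strongly pseudoconvex hypersurfaces the set of values can be given exactly.

\begin{theorem}\label{list}\sl $D(n,0)$ is the set of dimensions of the products $K_1\times\dots\times K_r$, where $K_i$ is one of $U(n_i)$, $SO(n_i)$, $e^{i\RR}SO(n_i)$, and $n_1+\dots+n_r=n$.
\end{theorem}

For $m\ge1$ we do not obtain such a closed list. Theorem \ref{groups} reduces the question to one about linear groups, and all but $O(n^{5/4})$ of the missing values lie in the gaps of Corollary \ref{gaps}(i). We note that this pattern of gaps resembles the one found by Mann \cite{M} for compact transformation groups. The elementary estimate for sums of squares that we use is also of a known type (cf.\ \cite{SS}).

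Section \ref{action} contains preparatory material. Theorem \ref{groups} is proved in Section \ref{general}, Theorem \ref{half} and its corollary in Section \ref{large}, and Theorem \ref{list} in Section \ref{strong}.

\section{The Action on Normal Forms}\label{action}

Write $V=\CC^n$ and $\rho=\langle z,z\rangle$. Let $C$ be the group of matrices $g=\lambda U$, with $\lambda>0$, $U\in U'$, and put $\chi(g):=\sigma_U\lambda^2$. This group acts by $(z,w)\mapsto(gz,\chi(g)w)$. The stability group of the quadric $v=\rho$ is $P=C\ltimes P_+$, where $P_+$ is a Heisenberg group of dimension $2n+1$.

Let $\cX$ be the set of formal hypersurfaces $v=\rho+F_4+F_5+\cdots$, where $F_N(z,\bar z,u)$ has weight $N$ and $F_4$ satisfies the normal form conditions. Let $\cD$ be the group of formal maps $(z+O(4),w+O(5))$, orders being weighted. Both $P$ and $\cD$ act on $\cX$, and $P$ normalizes $\cD$. Put
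$$
\cT_N:=\bigl\{\re\bigl(ig_N+2\langle f_{N-1},z\rangle\bigr)|_{v=\rho}\bigr\},
$$
where $f_{N-1},g_N$ run over holomorphic polynomials of the indicated weights. We use the results of \cite[\S\S2,3]{CM} in the following form.

\begin{itemize}
\item The normal forms of weight $N$ are a complement to $\cT_N$ in the real polynomials of weight $N$. For any choice of complements to the $\cT_N$, $N\ge5$, each element of $\cX$ is mapped by a unique element of $\cD$ to a hypersurface with all $F_N$ in these complements.
\item For the Chern--Moser complements and a real-analytic hypersurface this map converges.
\item Every formal equivalence between elements of $\cX$ belongs to $\cD P$.
\end{itemize}

Thus $\Aut(M)$ is identified with the stabilizer $H\subset P$ of the class of $M$ in $\cX/\cD$. It projects isomorphically onto the group
$$
L:=\{\lambda_\varphi U_\varphi\}\subset C.
$$
The elements of $H\cap C$ act linearly on (\ref{nf}). By a change of normal coordinates we may replace $H$ with any $P_+$-conjugate, and this does not change $L$.

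We need coordinates on $\cX/\cD$ in which part of the action of $P_+$ is explicit. Treat
$$
x=z\in V,\quad y=\langle\cdot,z\rangle\in V^*,\quad s=w/2i,\quad t=\bar w/2i
$$
as independent variables, so that $\rho=y(x)$ and $v=s-t$. Let $\cH_{ab}$ be the space of polynomials of bidegree $(a,b)$ in $(x,y)$ that are harmonic, i.e.\ annihilated by $\tr=\partial_x\cdot\partial_y$. Since $\CC[x,y]=\bigoplus\rho^j\cH_{ab}$, we have
$$
\CC[z,\bar z,u]=\CC[x,y,s,t]/(s-t-\rho)=\bigoplus\cH_{ab}\,s^ct^d.
$$
The complexification of $\bigoplus\cT_N$ is spanned by the polynomials $g(x,s)$, $y(f(x,s))$ and their conjugates. Hence it is the sum of the spaces $\cH_{ab}s^ct^d$ with $b+d\le1$ or $a+c\le1$. By induction on the weight, every class in $\cX/\cD$ therefore contains exactly one hypersurface of the form
\begin{equation}\label{harm}
s-t-\rho=\sum_{a+c\ge2,\ b+d\ge2}(a+c-2)!\,(b+d-2)!\,\Phi_{abcd}(x,y)\,s^ct^d,
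\end{equation}
with $\Phi_{abcd}\in\cH_{ab}$ and real right-hand side. We represent the class by the formal series $\Phi=\sum\Phi_{abcd}s^ct^d$, whose part of weight $N$ is denoted by $\Phi_N$. For $g\in C$,
\begin{equation}\label{Caction}
(g\Phi)_{abcd}\circ g=\chi(g)^{1-c-d}\,\Phi_{abcd}.
\end{equation}

The complexified Lie algebra of $P_+$ is spanned by the fields
\begin{align*}
Y_\alpha&=\alpha(x)(x\cdot\partial_x+s\partial_s)+t\,\alpha\cdot\partial_y,&&\alpha\in V^*,\\
Y_\beta&=y(\beta)(y\cdot\partial_y+t\partial_t)-s\,\beta\cdot\partial_x,&&\beta\in V,\\
Y_0&=s(x\cdot\partial_x+s\partial_s)+t(y\cdot\partial_y+t\partial_t).
\end{align*}
They multiply $s-t-\rho$ by $\alpha(x)$, $y(\beta)$ and $s+t$, respectively. Let $p(\alpha,\beta,r)$ be the time $-1$ flow of $Y_\alpha+Y_\beta+rY_0$. The parameters $\alpha,\beta$ add under multiplication, the elements $p(0,0,r)$ are central, and
\begin{equation}\label{conj}
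g\,p(\alpha,\beta,r)\,g^{-1}=p\bigl(\alpha\circ g^{-1},\chi(g)^{-1}g\beta,\chi(g)^{-1}r\bigr),\qquad g\in C.
\end{equation}
The real group $P_+$ is given by $\alpha=\langle\cdot,\beta\rangle$, $r\in i\RR$.

Finally, let $\cA:=\CC[x,y]/(\rho)$. Since $n\ge2$, this is a normal domain. We identify it, as a $C$-module, with $\bigoplus\cH_{ab}$.

\begin{lemma}\label{laws}\sl Let $p=p(\alpha,\beta,r)$ and $\Phi\ne0$.
\smallskip

\noindent (a) The coefficients of $p\Phi$ are polynomials in $\alpha,\beta,r$ and the coefficients of $\Phi$. The difference $(p\Phi)_N-\Phi_N$ involves only the parts of $\Phi$ of weight less than $N$, and it vanishes when they do.
\smallskip

\noindent (b) $p(0,0,r)\Phi=e^{r(s+t)}\Phi$.
\smallskip

\noindent (c) Let $(b,c,d)$ minimize $(b+c+d,\,c+d,\,c)$ lexicographically over the indices of the non-zero $\Phi_{abcd}$, and put
$$
\Theta_\Phi(\xi):=\sum_a\Phi_{abcd}\,\xi^a\in\cA[[\xi]].
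$$
Then $p\Phi$ has the same triple $(b,c,d)$, and $\Theta_{p\Phi}=e^{\alpha(x)\xi}\,\Theta_\Phi$.
\end{lemma}

\noindent{\bf Proof:} Polynomiality holds because the reduction to (\ref{harm}) consists of substitutions and of inverting a fixed linear map in each weight. Give the coefficients of $\Phi_{abcd}$ the bidegree $(a+c+d-1,\,b+c+d-1)$, both entries of which are positive. Give $\alpha,\beta,r$ the bidegrees $(1,0)$, $(0,1)$, $(1,1)$. Formulas (\ref{Caction}) and (\ref{conj}) for scalar $g$ show that every coefficient of $p\Phi$ is bihomogeneous, of the same bidegree as the corresponding coefficient of $\Phi$. It vanishes for $\Phi=0$, since $p$ preserves the quadric. This yields (a).

The operator $Y_0-s-t$ annihilates $s-t-\rho$ and multiplies $\cH_{ab}s^ct^d$ by $(a+c-1)s+(b+d-1)t$. So its exponential preserves the form (\ref{harm}). Because of the factorials, the operator acts on $\Phi$ as multiplication by $s+t$, which gives (b).

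Let $q$ be the least value of $b+c+d$. By bihomogeneity, the components of $p\Phi$ with $b+c+d<q$ vanish, and those with $b+c+d=q$ are linear in $\Phi$ and independent of $\beta,r$. They may therefore be computed from the action of $p(\alpha,0,0)$ linearized at the quadric. On the right-hand side of (\ref{harm}) this is the exponential of $Y_\alpha-\alpha(x)$, taken modulo $s-t-\rho$ and the spaces $\cT_N$. For $h\in\cH_{ab}$ we have
$$
(Y_\alpha-\alpha(x))(hs^ct^d)=(a+c-1)\alpha(x)h\,s^ct^d+(\alpha\cdot h_y)s^ct^{d+1}
$$
and
\begin{equation}\label{proj}
\alpha(x)h-\frac{\rho\;\alpha\cdot h_y}{n+a+b-1}\in\cH_{a+1,b},\qquad \alpha\cdot h_y\in\cH_{a,b-1}.
\end{equation}
Replacing $\rho$ by $s-t$, we see that, up to terms with larger $c+d$, the operator multiplies $h$ by $(a+c-1)\alpha(x)$ in the ring $\cA$. The factorials absorb the factor $a+c-1$, and (c) follows.\qed

By (a), the expression $p(\alpha,\beta,r)\Phi$ makes sense when the parameters and coefficients lie in any commutative $\CC$-algebra. The group law and the lemma remain valid in that setting.

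\section{The General Case}\label{general}

This section is devoted to Theorem \ref{groups}. If $\Aut(M)$ is not linearizable, there is no invariant way to fix the parameters $\alpha,\beta,r$. We fix them instead as rational functions of a point of the cone $\rho=0$, in the manner of Cartan's moving frames. The task is then to show that the resulting invariants lose no information.

Let $K$ be the field of fractions of $\cA$. Below $\cO$ denotes a localization of $\cA$ at a prime ideal of height one, and $\nu$ denotes its valuation. By normality, $\cA$ is the intersection of the rings $\cO$.

\begin{lemma}\label{poles}\sl Let $\psi,\psi'$ be non-zero formal power series in finitely many variables with coefficients in $\cO$. Suppose that $\psi'=e^{r\ell}\psi$, where $r\in K$ and $\ell$ is a non-zero linear form with complex coefficients. Then $r\in\cO$.
\end{lemma}

\noindent{\bf Proof:} Define $\nu(\psi)$ as the least valuation of a coefficient of $\psi$. It is additive on products, since power series over the residue field form a domain. A constant vector field $D$ with $D\ell=1$ does not decrease $\nu$. Now $r\psi\psi'=\psi D\psi'-\psi'D\psi$ gives $\nu(r)\ge0$.\qed

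We prove (i)$\Rightarrow$(ii) together with the last assertion of the theorem. Consider all pairs $(f,j)$, with $f$ a real homogeneous polynomial and $j$ an integer, such that $f\circ g=\chi(g)^jf$ for all $g\in L$. Let $\tilde L\supset L$ be the set of $g\in C$ satisfying all these identities. By Hilbert's basis theorem finitely many of them define $\tilde L$, so we must show that $\tilde L=L$.

Let $\Phi$ run over the $P$-orbit of the series representing $M$. Write $\Theta_\Phi=\sum\Theta_a\xi^a$, and let $h=\Theta_{a_0}\in\cH_{a_0b}$ be its first non-zero coefficient. Let $\gamma$ be the least weight occurring in $\Phi$. Among the non-zero $\Phi_{abcd}$ of weight $\gamma$ choose one with the least $d$, and call it $h_0$. The indices of $h$ and $h_0$ can be kept fixed along the orbit.

By a {\it covariant} we mean a rule $\Phi\mapsto I_\Phi\in\cA[1/(h\bar hh_0)]$ on the orbit such that, for some integer $j$,
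$$
I_{p\Phi}=I_\Phi\quad(p\in P_+),\qquad I_{g\Phi}\circ g=\chi(g)^jI_\Phi\quad(g\in C).
$$
Examples are $h$, $\bar h$ and $h_0$. If $\Phi$ represents $M$, then
\begin{equation}\label{same}
I_{g\Phi}=I_\Phi\quad\hbox{for every covariant $I$ and every }g\in\tilde L.
\end{equation}
Indeed, after multiplication by a power of $h\bar hh_0$ we may assume that $I_\Phi\in\cA$. For $g\in L$ we have $g\Phi\in P_+\Phi$, and so $I_\Phi\circ g=\chi(g)^jI_\Phi$. The same identity holds for the real and imaginary parts of the homogeneous components of the harmonic representative of $I_\Phi$. Hence it holds on $\tilde L$, which is (\ref{same}).

It is therefore enough to prove that {\it two points $\Phi,\Phi'$ of the orbit with the same covariants differ by an element of $P_+$.} We do this in three steps.
\smallskip

{\it Step 1.} Put $R:=\Theta_{a_0+1}/h$. By Lemma \ref{laws}(c), the element $p(\alpha,\beta,r)$ adds $\alpha(x)$ to $R$, and the coefficients of
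$$
J(\xi):=e^{-R\xi}\,\Theta_\Phi(\xi)
$$
are covariants. Hence $\Theta_{\Phi'}=e^{(R'-R)\xi}\Theta_\Phi$. Lemma \ref{poles} gives $R'-R\in\cA$. This element has bidegree $(1,0)$, so it is a linear form in $x$. Moving $\Phi'$ by an element of $P_+$, we may assume from now on that $\Theta_{\Phi'}=\Theta_\Phi$.
\smallskip

{\it Step 2.} For $f\in\cA$ let $\partial f\in V^*\otimes\cA$ be the $x$-gradient of the harmonic representative of $f$, reduced modulo $\rho$. By (\ref{proj}), for $\alpha\in V^*$,
$$
\partial(\alpha(x)h)-\alpha(x)\partial h=h\,\Gamma\alpha,\qquad\hbox{where}\quad
\Gamma\alpha:=\alpha-\frac{\alpha\cdot h_y}{(n+a_0+b-1)h}\,y.
$$
As a $K$-linear operator on $V^*\otimes K$, $\Gamma$ is the identity modulo $Ky$ and multiplies $y$ by the non-zero number $(n+a_0-1)/(n+a_0+b-1)$. So it is invertible over $\cA[1/h]$. Define
$$
\alpha_\Phi:=-\Gamma^{-1}\Bigl(\frac{\partial\Theta_{a_0+1}-R\,\partial h}{h}\Bigr)\in V^*\otimes K,
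$$
and let $\beta_\Phi\in V\otimes K$ be its complex conjugate. Applying $p(\alpha,\beta,r)\in P_+$ to $\Phi$ subtracts $(\alpha,\beta)$ from $(\alpha_\Phi,\beta_\Phi)$. Under $C$ this pair transforms like the parameters in (\ref{conj}). By Step 1 it is the same for $\Phi$ and $\Phi'$.

Let $\cL\subset V^*\otimes K$ be the $K$-span of $y$ and of the $\partial I_\Phi$, where $I$ runs over the covariants with values in $\cA$. Choose finitely many of these generators, $e_1,\dots,e_l$, that span $\cL$. They are unchanged by $P_+$, they are $C$-equivariant up to powers of $\chi$, and they are the same for $\Phi$ and $\Phi'$.

For $\alpha\in V^*\otimes K$ and $\beta\in V\otimes K$, the components of $p(\alpha,\beta,0)\Phi$ lie in $\cH_{ab}\otimes K$. Let ${\rm ev}:\cH_{ab}\otimes K\to K$ be multiplication in $K$, and set
$$
\psi_\Phi(\alpha,\beta):=\sum{\rm ev}\bigl((p(\alpha,\beta,0)\Phi)_{abcd}\bigr)\,\xi_1^a\xi_2^bs^ct^d\in K[[\xi_1,\xi_2,s,t]],
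$$
where $\xi_1,\xi_2$ have weight 1. In other words, we transform $\Phi$ with parameters depending on a point of the cone and evaluate the result at that point. By Lemma \ref{laws}(a),
\smallskip

\noindent $(*)$ if two series $\Phi,\Phi'$ with complex coefficients agree in weights less than $N$, then so do $\psi_\Phi(\alpha,\beta)$ and $\psi_{\Phi'}(\alpha,\beta)$, and in weight $N$ their coefficients differ by the elements $\Phi'_{abcd}-\Phi_{abcd}$ of $\cA$.
\smallskip

Let $\mathbf m$ be the monomial of weight $\gamma$ with the indices of $h_0$. By the choice of $h_0$, multiplying $\psi_\Phi(\alpha,\beta)$ by $e^{r(s+t)}$ adds $rh_0$ to the coefficient of $s\mathbf m$. So exactly one such multiple has this coefficient equal to zero. Call it $\psi^\circ_\Phi(\alpha,\beta)$. With indeterminates $\tau_i,\tau_i'$, form
$$
\psi^\circ_\Phi\Bigl(\alpha_\Phi+\sum\tau_ie_i,\ \beta_\Phi+\sum\tau_i'\bar e_i\Bigr).
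$$
All its coefficients with respect to $\xi_1,\xi_2,s,t,\tau,\tau'$ are covariants. Indeed, their denominators divide powers of $h\bar hh_0$. If $\Phi$ is replaced by $p\Phi$ with $p\in P_+$, the transformed series changes by a central element $p(0,0,r)$, $r\in K[\tau,\tau']$. By Lemma \ref{laws}(b) this does not affect $\psi^\circ$. The transformation rule under $C$ follows from (\ref{Caction}) and (\ref{conj}), after rescaling $\tau_i,\tau_i'$ by powers of $\chi$.

This expression is thus the same for $\Phi$ and $\Phi'$. In each weight it is polynomial in $\tau,\tau'$, so we may substitute arbitrary elements of $K$ for these indeterminates. We obtain
\begin{equation}\label{key}
\psi_{\Phi'}(\alpha,\beta)=e^{r(s+t)}\psi_\Phi(\alpha,\beta)\quad\hbox{for all }\alpha\in\alpha_\Phi+\cL,\ \beta\in\beta_\Phi+\bar\cL,
\end{equation}
with some $r\in K$. By $(*)$, the series $\Phi$ and $\Phi'$ agree in weights up to $\gamma+1$, and $\Phi'_{\gamma+2}-\Phi_{\gamma+2}=r(s+t)\Phi_\gamma$ holds componentwise in $K$. Consequently $r$ is independent of $\alpha,\beta$ and has bidegree $(0,0)$ in $(x,y)$.
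\smallskip

{\it Step 3.} We show that $r$ is a constant. Fix $\cO$. We claim that $\alpha_\Phi+\cL$ meets $V^*\otimes\cO$.

Changing a representative of $f\in\cA$ changes its $x$-gradient on the cone by a multiple of $y$. Hence $\partial$ induces a derivation $d:K\to(V^*\otimes K)/\cL$. It annihilates all covariants, and the class of $\alpha_\Phi$ is $-dR$. Let $\mathcal M$ be the image of $V^*\otimes\cO$ in the quotient. Then $d\cO\subset\mathcal M$, and the claim is that $dR\in\mathcal M$. Applying $d$ to $\Theta_\Phi=e^{R\xi}J$ we get
$$
d\Theta_{a+1}=\Theta_a\,dR\quad\hbox{for all }a.
$$
Choose $a$ for which $o:=\nu(\Theta_a)$ is least, let $\delta$ be a uniformizer of $\cO$, and write $\Theta_{a+1}=\delta^o\theta$ with $\theta\in\cO$. Then $dR$ is a unit multiple of $d\theta+o\,\theta\,d\delta/\delta$. This settles the case $o=0$. If $o>0$, then $h=\epsilon\delta^{o'}$ with $o'>0$ and a unit $\epsilon$. From $dh=0$ we get $d\delta/\delta=-d\epsilon/(o'\epsilon)\in\mathcal M$, and the claim follows.

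Applying the claim to the conjugate of $\cO$, we see that $\beta_\Phi+\bar\cL$ meets $V\otimes\cO$. For $\alpha,\beta$ with entries in $\cO$, both series $\psi$ in (\ref{key}) are non-zero and have coefficients in $\cO$. So $r\in\cO$ by Lemma \ref{poles}. Since $\cO$ was arbitrary, $r\in\cA$, and its bidegree forces $r\in\CC$.

Now (\ref{key}) says that $\Phi'$ and $p(0,0,r)\Phi$ have the same $\psi$, so they coincide by $(*)$. Both $\Phi$ and $\Phi'$ represent real hypersurfaces, and the identity in weight $\gamma+2$ then gives $r\in i\RR$. Thus $\Phi'\in P_+\Phi$, and we have shown that $\tilde L=L$.
\medskip

We turn to (ii)$\Rightarrow$(iii). We may assume that all $f_i$ are non-zero. With $\mu_i:=2j_i-\deg f_i$, system (\ref{system}) reads $f_i\circ U=\sigma_U^{j_i}\lambda^{\mu_i}f_i$. We modify it three times without changing $G$.

First, if all $\mu_i$ vanish, we add the pair $(f,j)=(1,2)$, which says that $\lambda=1$. So we may assume $\mu_1\ne0$. Next, replacing each $j_i$ with $j_i+2l\mu_i$, for an integer $l$, multiplies all $\mu_i$ by $1+4l$ and only reparametrizes $\lambda$. So we may assume $j_1<0$. Finally, we replace each pair $(f_i,j_i)$ with $(f_if_1^{l_i},\,j_i+l_ij_1)$, where the $l_i$ are positive and even. The new system is equivalent to the old one, since an odd power of a real polynomial determines it. For suitable $l_i$ we get $j_i\le-3$ for all $i$, and the $\mu_i$ differ pairwise by at least 3. Put
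$$
F:=\sum_iu^{-j_i-3}\rho^4f_i.
$$
This is a normal form, and its $i$th term has weight $2-\mu_i\ge8$. An element of $C$ preserves the hypersurface (\ref{nf}) exactly when it satisfies the system.

It remains to see that $H\subset C$. Let $\gamma$ be the least weight in $F$. By homogeneity, $\Phi_N$ is a linear function of $F_N$ for $N<2\gamma-2$, so $\Phi_\gamma\neq0$ and $\Phi_{\gamma+1}=\Phi_{\gamma+2}=0$. The same holds for $g\Phi$, $g\in C$. Suppose that $p(\alpha,\beta,r)g\in H$. In weight $\gamma+1$, Lemma \ref{laws}(a) and Lemma \ref{laws}(c), applied to $(g\Phi)_\gamma$, give $\alpha=0$, and hence $\beta=0$. In weight $\gamma+2$, Lemma \ref{laws}(b) then gives $r=0$.

Since (iii)$\Rightarrow$(i) is trivial, this completes the proof of Theorem \ref{groups}.\qed

\section{The Case of Large Dimension}\label{large}

The proof of Theorem \ref{half} rests on two algebraic lemmas. In them $V$ is any complex vector space of dimension $n\ge0$ with a non-degenerate Hermitian form, and $\fu(V)$ is the Lie algebra of skew-adjoint operators.

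Call a subalgebra $\fh\subset\fu(V)$ {\it saturated} if it is the annihilator of a family of real polynomials. By Theorem \ref{groups}, $\Lie L\cap\fu(V)$ is saturated for every $M$. Conversely, every saturated subalgebra is the Lie algebra of $G_0(M)$ for some $M$ with linear stability group and $\lambda_\varphi\equiv1$. To see this, apply the construction above to the pairs $(f_i,0)$ and $(1,1)$, where the $f_i$ are homogeneous polynomials defining the subalgebra.

For a complex subspace $E\subset V$, possibly degenerate, let $\fu(E)$ consist of the elements of $\fu(V)$ with image in $E$. It has dimension $(\dim E)^2$ and is spanned by the operators
$$
X_{a,b}=\langle\cdot,b\rangle a-\langle\cdot,a\rangle b,\qquad a,b\in E.
$$
We call $E$ a {\it block} of $\fh$ if $\fu(E)\subset\fh$.

\begin{lemma}\label{blocks}\sl (a) A real polynomial is annihilated by $\fu(E)$ if and only if it is a polynomial in $\rho$, the linear forms $\zeta$ vanishing on $E$, and their conjugates.
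\smallskip

\noindent (b) Distinct maximal blocks of a saturated subalgebra are orthogonal. In particular, at most $n$ of them are not totally isotropic.
\end{lemma}

\noindent{\bf Proof:} Sufficiency in (a) is clear. For necessity let $E\ne0$. If $z\not\perp E$, then $\fu(E)z=E\cap\ker d\rho_z$. So $\fu(E)$ annihilates $f$ if and only if
\begin{equation}\label{slope}
df|_E=\theta\,d\rho|_E
\end{equation}
for a real rational function $\theta$. For $0\ne a\in E$ the products of $\theta$ with the real and imaginary parts of $\langle a,z\rangle$ are polynomials. Hence $\theta$ is a polynomial of degree less than $\deg f$, and it is again annihilated by $\fu(E)$. By induction $\theta$ is a polynomial in $\rho,\zeta,\bar\zeta$. Subtracting from $f$ a primitive of $\theta$ with respect to $\rho$, we obtain a polynomial that is constant along $E$. This proves (a).

Let $E_1,E_2$ be blocks of $\fh$, and let $a_i\in E_i$ satisfy $\langle a_1,a_2\rangle=1$. Let $f$ be annihilated by $\fh$, and let $\theta_1,\theta_2$ be the factors in (\ref{slope}). If $E_1\cap E_2\ne0$, then $\theta_1=\theta_2$. Otherwise we use the commutator of the operators $i\langle\cdot,a_j\rangle a_j$, which is $\pm X_{a_1,a_2}$. It annihilates $f$, so
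$$
(\theta_1-\theta_2)\re\bigl(\langle z,a_2\rangle\langle a_1,z\rangle\bigr)\equiv0,
$$
and again $\theta_1=\theta_2$. By saturation $E_1+E_2$ is a block, which proves (b).\qed

Call a self-adjoint operator $A$ {\it quadratic} if its minimal polynomial has degree at most 2, and let $\fz(A)$ be its centralizer in $\fu(V)$. This is the annihilator of $\langle Az,z\rangle$. If the largest eigenspace of $A$ has dimension $e$, the Jordan form gives
$$
\dim\fz(A)=e^2+(n-e)^2,\qquad e\ge n/2.
$$
The non-zero blocks of $\fz(A)$ are the non-zero subspaces of the eigenspaces with real eigenvalues. If the eigenvalues are not real, then $e=n/2$.

\begin{lemma}\label{alg}\sl Let $\fh\subset\fu(V)$ be saturated and $\dim\fh\ge n^2/2$. Then one of the following holds:
\smallskip

\noindent (a) $\fh=\fz(A)$ for a quadratic operator $A$;
\smallskip

\noindent (b) $\fh$ has a block of dimension $e>n/2$, and $\dim\fh<e^2+(n-e)^2$.
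\end{lemma}

\noindent{\bf Proof:} We use induction on $n$. If $\fh=\fu(V)$, then (a) holds with $A=0$, and this covers $n\le1$. Otherwise $\fh$ annihilates a real homogeneous polynomial $f$ of positive degree that is not divisible by $\rho$. Define $\nabla f$ by $df=2\re\langle\cdot,\nabla f\rangle$. The Gram determinant
$$
\rho\,\langle\nabla f,\nabla f\rangle-|\langle z,\nabla f\rangle|^2
$$
is not identically zero. Otherwise the irreducible polynomial $\rho$ would divide $\langle z,\nabla f\rangle$, and hence $f$ by Euler's identity. Using Lemma \ref{blocks}(b), fix a point $z$ at which this determinant is non-zero and which is not orthogonal to any maximal block, except possibly to totally isotropic ones. Put
$$
\eta:=\nabla f(z),\qquad S:=\CC z\oplus\CC\eta,\qquad V':=S^\perp,
$$
so that $V=S\oplus V'$.

Let $\mathsf H$ be the differential of $\nabla f$ at $z$. It is symmetric with respect to $\re\langle\cdot,\cdot\rangle$. Since $\nabla f$ is equivariant,
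\begin{equation}\label{hess}
X\eta=\mathsf H(Xz),\qquad X\in\fh.
\end{equation}
Therefore the stabilizer $\fh'$ of $z$ in $\fh$ equals $\fh\cap\fu(V')$. It is saturated in $\fu(V')$, as one sees by restricting the polynomials that define $\fh$ to the cosets of $V'$. The space $\fh z$ is orthogonal to $z$ and $\eta$ with respect to $\re\langle\cdot,\cdot\rangle$. Hence
$$
\dim\fh z\le2n-2,\qquad\dim\fh'\ge n^2/2-(2n-2)=(n-2)^2/2,
$$
and the induction hypothesis applies to $\fh'$.

Suppose first that $\fh'$ is of type (b), or that it is of type (a) and $\dim\fh z<2n-2$. In the latter situation $\dim\fh'>(n-2)^2/2$. So in both situations $\fh'$ has a block $E'$ of dimension $e'>(n-2)/2$ with
$$
\dim\fh<e'^2+(n-2-e')^2+2n-2=(e'+1)^2+(n-e'-1)^2.
$$
The space $E'$ is too large to be totally isotropic in $V'$, and it is orthogonal to $z$. Hence a maximal block of $\fh$ containing $E'$ has dimension $e\ge e'+1>n/2$. The function $e^2+(n-e)^2$ increases for $e\ge n/2$, so (b) holds.

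Suppose now that $\fh'$ is of type (a) and $\dim\fh z=2n-2$. We will show that $\fh$ is of type (a). The algebra $\fh'$ contains the operator equal to $0$ on $S$ and to $i$ on $V'$. Its adjoint action splits $\fh$ into a block-diagonal part $\fh^0$ and an off-diagonal part
$$
\{\phi-\phi^*:\phi\in\fm\},
$$
where $\fm$ is a complex subspace of ${\rm Hom}(S,V')$. Now $\fh z$ is the whole real orthogonal complement of $z,\eta$, so it contains $V'$. Together with (\ref{hess}) this shows that $\phi\mapsto\phi z$ is an isomorphism $\fm\to V'$, and that
$$
\fm=\{\phi:\ \phi\eta=B\phi z\},\qquad B:=\mathsf H|_{V'}.
$$
Thus $B$ is a complex-linear operator on $V'$. Being symmetric, it is self-adjoint. In the same way, $\ft:=\fh^0|_S$ has dimension 2, and $\ft z$ is the real orthogonal complement of $z,\eta$ in $S$.

The algebra $\ft$ is commutative. Otherwise it has a basis $T,N$ with $[T,N]=N$, and then $N$ is nilpotent and spans $\fu(E_0)$ for an isotropic line $E_0\subset S$. By Lemma \ref{blocks}(a), $f|_S$ is a polynomial in $\rho,\zeta,\bar\zeta$, where $\ker\zeta=E_0$. The field $T$ multiplies $\zeta$ by a number with real part $-1/2$. So $f|_S$ depends on $\rho$ alone, contrary to the independence of $z$ and $\eta$.

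A two-dimensional commutative subalgebra of $\mathfrak{gl}_2(\CC)$ contains the scalars. Hence $\ft$ is spanned by $i$ and $iA_1$, with $A_1$ self-adjoint on $S$. The real orthogonal complement of $\ft z$ in $S$ is spanned by $z$ and $A_1z$, so we may choose $A_1$ with $A_1z=\eta$. Write $A_1^2=aA_1+b$ with $a,b\in\RR$.

Every element of $\fh^0$ has the form $i\bigl((c+dA_1)\oplus X\bigr)$, with $c,d\in\RR$ and $X$ self-adjoint on $V'$. For $\phi\in\fm$ the map $X\phi-\phi(c+dA_1)$ again lies in $\fm$. Evaluating it at $z$ and at $\eta$, we find
$$
BX-XB=d\,(B^2-aB-b).
$$
The left-hand side is skew-adjoint and the right-hand side is self-adjoint, so both vanish. Since $d=1$ occurs, $A:=A_1\oplus B$ satisfies $A^2=aA+b$, and it commutes with $\fh^0$. Also $B\phi=\phi A_1$ for $\phi\in\fm$, as one checks at $z$ and $\eta$. Taking adjoints as well, we conclude that $\fh\subset\fz(A)$.

For $z'$ near $z$ we have $\dim\fh z'\ge2n-2$, while $\fz(A)z'$ is real-orthogonal to the independent vectors $z'$ and $Az'$. Hence $\fz(A)z'=\fh z'$. So $\fz(A)$ annihilates every polynomial annihilated by $\fh$, and $\fh=\fz(A)$ by saturation.\qed

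We are ready for Theorem \ref{half}. Put $\Delta(k):=(n-k)^2+k^2$ and $\fh:=\Lie L\cap\fu(V)$. Either $d_0(M)=\dim\fh$, or $d_0(M)=\dim\fh+1$ and
\begin{equation}\label{scaling}
{\rm id}+T\in\Lie L\quad\hbox{for some $T\in\fu(V)\setminus\fh$ normalizing $\fh$}.
\end{equation}
Here $T\notin\fh$ because $U_\varphi$ determines $\lambda_\varphi$.

By Lemma \ref{blocks}(a), $\fh$ has a block of dimension $n-k(M)$, which gives the lower bound in (\ref{band}). If $\dim\fh<n^2/2$, then $d_0(M)\le\lceil n^2/2\rceil\le\Delta(k)$ for every $k$. The upper bound then holds, and the hypotheses of (i), (iii) and (iv) fail. So we assume that $\dim\fh\ge n^2/2$ and apply Lemma \ref{alg}.

We will use the fact that a compact subgroup of $P$ is $P_+$-conjugate to a subgroup of $C$. Indeed, $P$ acts on $P/C\simeq P_+$ by maps that are affine in exponential coordinates, so a compact subgroup has a fixed point.
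\smallskip

{\it Case (b).} Let $E$ be the block, of codimension $k<n/2$. We must linearize the algebra $\fu(E)$, which need not be reductive. Choose a non-isotropic vector $a_0\in E$. The circle group $Z$ that rotates $a_0$ and fixes $a_0^\perp$ pointwise lies in $L$, and we may assume that $Z\subset H\cap C$.

Identify $\Lie P_+$ with $V\oplus i\RR$ by means of $(\beta,r)$. For $a\in E\cap a_0^\perp$ let $X_{a,a_0}+\beta(a)+r(a)$ be the unique lift of $X_{a,a_0}$ to $\Lie H$. The rotation by $e^{i\vartheta}$ takes $X_{a,a_0}$ to $X_{e^{-i\vartheta}a,a_0}$, and it acts on $(\beta,r)$ by (\ref{conj}). Lifts are $Z$-equivariant, so $r(a)=0$ and $\beta(a)$ is a multiple of $a_0$ depending antilinearly on $a$. Thus
$$
\beta(a)=-\langle b,a\rangle a_0=X_{a,a_0}b\quad\hbox{for some }b\in a_0^\perp.
$$
Conjugation by $\exp b\in P_+$ fixes $Z$ and removes all $\beta(a)$. The new $r(a)$ vanish by the same equivariance argument. The operators $X_{a,a_0}$ and $\Lie Z$ generate $\fu(E)$, so now $\fu(E)\subset\Lie H$.

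By Lemma \ref{blocks}(a) we get $k(M)\le k<n/2$. Moreover $\dim\fh<\Delta(k)\le\Delta(k(M))$. Hence the upper bound in (\ref{band}) holds, and the hypotheses of (iii) and (iv) fail.
\smallskip

{\it Case (a).} After a real affine change of $A$ we have either $A^2=-{\rm id}$, or $A$ has rank $k\le n/2$ and $A^2=A$ or $A^2=0$. If $A$ is diagonalizable, then $\fz(A)$ is its own normalizer, and (\ref{scaling}) is impossible. In particular, $A^2=-{\rm id}$ gives $d_0(M)=n^2/2$, and $k(M)=n$ because there are no non-zero blocks. Such an operator exists for $n=2m$: take $\pm i$ on two complementary totally isotropic subspaces. This provides the example in (i).

In the other two cases we first linearize $H$. The group $L$ contains the central circle $\{e^{i\vartheta}{\rm id}\}$, and we may assume that this circle lies in $H$. It is central in $H\simeq L$, so by (\ref{conj}) all elements of $H$ have the form $p(0,0,r)g$. Such an element acts on the line $\{p(0,0,r')C\}\subset P/C$ by $r'\mapsto\chi(g)^{-1}r'+r$. If $\chi(g)=1$, then $g\Phi=e^{-r(s+t)}\Phi$ shows that $e^{-r(s+t)}$ is a root of the characteristic polynomial of $g$ on some $\cH_{ab}$, whence $r=0$. A group of affine maps of a line with no non-trivial translations has a fixed point. So we may assume that $H\subset C$.

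Put $Q:=\langle Az,z\rangle$. The algebra $\fz(A)$ has the block $\ker A$, and by a dimension count it induces on $V/\ker A$ the whole unitary algebra of $Q$. Two applications of Lemma \ref{blocks}(a) show that $F$ has the form (\ref{extremal}). There is no larger block, so $k(M)=k$. If $d_0(M)=\dim\fh=\Delta(k)$, we have the conclusion of (iv).

If instead (\ref{scaling}) holds, then $A\ne0$ and $A^2=0$. The image of $A$ is totally isotropic, so $1\le k\le m$. The operator $[T,A]$ commutes with $\fz(A)$, hence is a polynomial in $A$. Since it is traceless, it is a multiple of $A$. The field ${\rm id}+T$ therefore multiplies $Q$ by a real number $-2\kappa$, and it multiplies $u,v,\rho$ by 2. So $r+q-1=\kappa p$ whenever $C_{rpq}\ne0$. The value $p=0$ is excluded, because $p+q\ge2$ in a normal form. This finishes the proof of (i), (iv), the inequalities (\ref{band}) and the direct part of (iii).
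\smallskip

Conversely, let $F$ be as in (iii). Then $\fz(A)\subset\fh$. The algebra $\fh$ annihilates $u$, $\rho$ and the part of $F$ of least weight, and that part involves $Q$. So $\fh$ annihilates $Q$, which gives $\fh=\fz(A)$ and $k(M)=k$. Let $T_0\in\fu(V)$ be equal to $1$ on the image of $A$, to $-1$ on a dual totally isotropic subspace, and to $0$ on the orthogonal complement of their sum. Then $[T_0,A]=2A$. For a suitable real $c$ the field ${\rm id}+cT_0$ preserves $M$, so $d_0(M)=\Delta(k)+1$.

It remains to attain the bounds in (\ref{band}). For $1\le k\le m$ take $F=Q^2$ with $A^2=0$, which is trace-free. The values $\Delta(k)$ and $(n-k)^2$ are obtained by realizing, with linear stability groups, the saturated algebras $\fz(A)$, where $A$ is an orthogonal projection of rank $k$, and $\fu(E)$, where $E$ has codimension $k$. In both cases the largest block has codimension $k$, so $k(M)=k$. All assertions of Theorem \ref{half} have now been verified.\qed

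\noindent{\bf Proof of Corollary \ref{gaps}:} Suppose that $d_0(M)$ lies in the $k$th gap. Then $d_0(M)\ge n^2/2+1$, so $k(M)\le n/2$, and the lower bound in (\ref{band}) gives $k(M)\ge k$. This contradicts the upper bound, because $\Delta(k)+\varepsilon_k$ decreases for $k\le n/2$. The endpoints occur by Theorem \ref{half}(ii), and (i) follows.

Let $\Sigma(n)$ be the set of sums $\sum n_i^2$ with $\sum n_i\le n$. Diagonalize $\rho$ and select disjoint groups of $n_i$ coordinates. The annihilator of the corresponding partial sums of $\rho$ and of the remaining coordinates has dimension $\sum n_i^2$. Hence $\Sigma(n)\subset D(n,m)$.

Subtracting from an integer $d$ the largest square not exceeding it leaves at most $2\sqrt d$. Repeating this, we write $d=\sum n_i^2$ with $\sum n_i\le d^{1/2}+\sqrt2\,d^{1/4}+O(d^{1/8})$. Therefore $\Sigma(n)$ contains all integers from $0$ to $n^2-(2n)^{3/2}-O(n^{5/4})$. On the other hand, the $k$th gap contains an integer as soon as $k^2+2k+2\le2n$. This locates the least missing integer.

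It follows that the interval $[(n-k)^2,(n-k+1)^2)$ contains missing integers only for $k\le\sqrt{2n}+O(n^{1/4})$. We have $(n-k)^2+\Sigma(k)\subset D(n,m)$, and $\Sigma(k)$ contains all integers from $0$ to $k^2-O(k^{3/2})$. Together with (i), this shows that the interval contains $\max(0,2n-k^2)+O(k^{3/2})$ missing integers. Summation over $k$ gives (ii).\qed

\section{The Strongly Pseudoconvex Case}\label{strong}

Here $m=0$, so $\lambda_\varphi\equiv1$ and $D(n,0)$ is the set of dimensions of the saturated subalgebras of $\fu(n)$. Let $\Omega(n)$ be the set described in Theorem \ref{list}, with $\Omega(0)=\{0\}$. Clearly $\Omega(a)+\Omega(b)\subset\Omega(a+b)$. The Lie algebras of the three kinds of factors are cut out by $\sum|z_j|^2$ alone, together with $\sum z_j^2$, and together with $|\sum z_j^2|^2$, respectively. Hence $\Omega(n)\subset D(n,0)$.

For the opposite inclusion we first observe that
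\begin{equation}\label{fill}
0\le d\le N^2/4+N,\quad(N,d)\ne(2,3)\quad\Longrightarrow\quad d\in\Omega(N).
\end{equation}
We argue by induction on $N$. For $d\ge1$ write $d=a^2+d'$ with $0\le d'\le2a$, and put $b=N-a$. Then $a\le(N+1)/2$, and it suffices to have $d'\in\Omega(b)$. If $a=(N+1)/2$, then $d'\le b$, and this is clear. Otherwise $d'\le2a\le2b$. For $b\ge4$ we have $2b\le b^2/4+b$, and the induction hypothesis applies. Further,
$$
\Omega(1)\supset\{0,1\},\qquad\Omega(2)\supset\{0,1,2,4\},\qquad\Omega(3)\supset\{0,\dots,5\}.
$$
This leaves only $(N,d)=(2,3)$, $(4,7)$, $(6,15)$. The last two are realized by $e^{i\RR}SO(4)$ and $SO(6)$.

Now let $\fh\subset\fu(n)$ be saturated, and decompose $\CC^n$ into orthogonal irreducible summands. Call a summand of dimension $l$ {\it classical} if $[\fh,\fh]$ acts on it as a simple algebra conjugate to $\mathfrak{su}(l)$, $\mathfrak{so}(l)$ or $\mathfrak{sp}(l/2)$. Call it {\it isolated} if, in addition, the corresponding simple ideal of $\fh$ acts trivially on all other summands. Let $W$ be the sum of the non-isolated summands, and let $N=\dim W$.

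On an isolated summand $E$ of type $\mathfrak{su}$ or $\mathfrak{sp}$ the simple ideal is transitive on spheres, so $E$ is a block by saturation. Hence the kernel of the restriction $\fh\to\fh|_W$ is a direct sum of full unitary algebras, orthogonal algebras, and an algebra acting by scalars on the isolated summands of type $\mathfrak{so}$. Its dimension thus lies in $\Omega(n-N)$. We have to show that $\dim\fh|_W\in\Omega(N)$.

On a non-classical summand of dimension $l$ the image $\mathfrak s$ of $[\fh,\fh]$ satisfies
\begin{equation}\label{small}
\dim\mathfrak s+1\le l^2/4+l.
\end{equation}
This is evident if $\dim\mathfrak s\le l$. If $\mathfrak s\ne0$ is not simple, the summand is a tensor product, $l=ab$ with $a,b\ge2$, and $\dim\mathfrak s\le a^2+b^2-2\le l^2/4+2$. For simple $\mathfrak s$ we use the list of irreducible representations with $l<\dim\mathfrak s$ (see \cite{AVE}). Up to automorphisms, those that are not classical are among the following:
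\begin{itemize}
\item $S^2$ of $\mathfrak{sl}_r$ ($r\ge3$), $\Lambda^2$ of $\mathfrak{sl}_r$ ($r\ge5$), $\Lambda^3$ of $\mathfrak{sl}_r$ ($r=6,7,8$), and the primitive parts of $\Lambda^2$ of $\mathfrak{sp}(\CC^r)$ ($r\ge6$) and of $\Lambda^3$ of $\mathfrak{sp}(\CC^r)$ ($r=6$). In all these cases $l\ge2r$ and $\dim\mathfrak s<r^2$.
\item The spin representation of $\mathfrak{so}_7$, where (\ref{small}) reads $22\le24$, and the spin or half-spin representations of $\mathfrak{so}_r$, $9\le r\le14$.
\item The representations of $G_2,F_4,E_6,E_7$ of dimensions $7,26,27,56$.
\end{itemize}
Each of them satisfies (\ref{small}).

The dimension of $\fh|_W$ is at most the number of summands of $W$ plus the total dimension of the simple ideals acting non-trivially on $W$. A non-classical summand of dimension $l$, together with all ideals acting on it, contributes at most $l^2/4+l$. Every remaining ideal acts on at least two summands, all of them classical. If their total dimension is $l$, the ideal has dimension at most $(l/2)^2$, so it and these summands together contribute at most $l^2/4+l$. Every other summand contributes 1. These families of summands are disjoint, and therefore
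$$
\dim\fh|_W\le N^2/4+N.
$$
If $N=2$, then $W$ is a sum of two lines, since an irreducible $W$ would be isolated. In that case $\dim\fh|_W\le2$. By (\ref{fill}) we always have $\dim\fh|_W\in\Omega(N)$. Hence $\dim\fh\in\Omega(n)$, and Theorem \ref{list} follows.\qed

\begin{thebibliography}{Ezh3}

\bibitem[AVE]{AVE} Andreev, E. M., Vinberg, E. B. and Elashvili, A. G., Orbits of greatest dimension in semi-simple linear Lie groups, {\it Funct. Anal. Appl.} 1 (1967), 257--261.

\bibitem[B]{B} Beloshapka, V. K., On the dimension of the group of automorphisms of an analytic hypersurface, {\it Math. USSR-Izv.} 14 (1980), 223--245.

\bibitem[CM]{CM} Chern, S. S. and Moser, J. K., Real hypersurfaces in complex manifolds, {\it Acta Math.} 133 (1974), 219--271.

\bibitem[Ezh1]{Ezh1} Ezhov, V. V., On the linearization of automorphisms of a real analytic hypersurface, {\it Math. USSR-Izv.} 27 (1986), 53--84.

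\bibitem[Ezh2]{Ezh2} Ezhov, V. V., Linearization of stability groups of a class of hypersurfaces, {\it Russian Math. Surveys} 41:3 (1986), 203--204.

\bibitem[Ezh3]{Ezh3} Ezhov, V. V., Example of a real-analytic hypersurface with nonlinearizable stability group, {\it Math. Notes} 44 (1988), 824--828.

\bibitem[EI]{EI} Ezhov, V. V. and Isaev, A. V., On the dimension of the stability group for a Levi non-degenerate hypersurface, {\it Illinois J. Math.} 49 (2005), 1155--1169; arXiv:math/0310033.

\bibitem[I]{I} Isaev, A. V., On Chern-Moser normal forms of strongly pseudoconvex hypersurfaces with high-dimensional stability group, arXiv:0710.2388.

\bibitem[K]{K} Kruglikov, B., Submaximally symmetric CR-structures, arXiv:1509.06405.

\bibitem[KL]{KL} Kruzhilin, N. G. and Loboda, A. V., Linearization of local automorphisms of pseudoconvex surfaces, {\it Dokl. Akad. Nauk SSSR} 271 (1983), 280--282.

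\bibitem[L]{L} Loboda, A. V., On local automorphisms of real analytic hypersurfaces, {\it Math. USSR-Izv.} 18 (1982), 537--559.

\bibitem[M]{M} Mann, L. N., Further gaps in the dimensions of transformation groups, {\it Illinois J. Math.} 13 (1969), 740--756.

\bibitem[SS]{SS} Savitt, D. and Stanley, R. P., A note on the symmetric powers of the standard representation of $S_n$, {\it Electron. J. Combin.} 7 (2000), R6.

\end{thebibliography}

\end{document}
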